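\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Zm}{\Z_{\max}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\PSPACE}{\textsc{PSpace}}

\title{Comparing Max-Plus Automata with Two and Three States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many states are needed to make the comparison of max-plus
automata undecidable. Undecidability was known for 553 states, and the cases
from 2 to 552 states were open. We show that it is undecidable whether an
automaton with three states is non-negative on all words, whereas containment
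of an arbitrary automaton in one with two states is \PSPACE-complete. The
joint spectral radius of max-plus matrices has the same threshold: it is
computable in dimension two, and its sign is undecidable in dimension three.
We also prove decidability for cost register automata with two registers, and
undecidability for automata with 116 states over two letters. The lower bounds
build on the hidden energy levels of critical prefix games. We keep three such
levels with sum zero, and use their order as a finite control.
\end{abstract}

\section{Introduction}

\subparagraph{Max-plus automata.}
A max-plus automaton is a nondeterministic finite automaton with integer
weights. It maps a word to the largest total weight of a run on that word.
These automata model worst-case costs and timed discrete event systems, and
they are the automata-theoretic form of finitely generated semigroups of
tropical matrices. The basic question about two of them is \emph{containment}:
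is the first function below the second on every word? Krob~\cite{Krob} proved
that this is undecidable. So is the special case of \emph{positivity}, where
the first function is constantly zero. Later proofs simulate two-counter
machines~\cite{ABK,DGM}.

\subparagraph{Automata with few states.}
The number of states is the dimension of the matrices, and one would like to
know in which dimension undecidability begins. With one state the problems are
trivial. Daviaud, Guillon and Merlet~\cite{DGM} proved undecidability for 553
states, and showed that the joint spectral radius of max-plus matrices is not
computable. They left smaller numbers of states open. To our knowledge, their
bound has not been lowered, and the case of two states has not been solved.

Daviaud and Ryzhikov~\cite{DR} considered cost register automata, in which the
numerical values are accompanied by a deterministic finite control of
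arbitrary size. They proved undecidability for three registers. This gives no
bound on the number of states of a max-plus automaton, and it leaves open the
case of two registers.

\subparagraph{Our approach: Hidden energy levels.}
We start from the \emph{critical prefix games} of Filiot, L\"oding and
Winter~\cite{FLW}, in which a quantitative requirement is checked only when
the play visits a critical vertex. They show that such energy games are
undecidable under imperfect information. Adam secretly selects one of four
copies of a two-counter machine, whose energy levels follow $c_1$, $-c_1$,
$c_2$ and $-c_2$. If Eve makes a false claim about a counter, then one of the
copies exposes it by moving to a critical vertex.

A max-plus automaton is a blind game of this kind: Eve chooses the word, Adam
chooses the run, and only the complete word is critical. To bring the number
of states down to three, we change the construction in three ways. The two
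pairs of opposite levels become three levels with sum zero. A false claim lets
Adam move from one copy to another, which increases the sum for good, so that
a single check at the end suffices. Finally, the copies have no control states
at all. The control is stored in the \emph{order} of the three levels.

\subparagraph{Contributions.}
We settle containment, positivity and the spectral radius for every number of
states. The results, proved in Section~\ref{sec:problems}, are collected in
Table~\ref{tab}. Positivity is undecidable for three states, even with fixed
transition matrices (Theorem~\ref{thm:three}). Containment in an automaton
with two states is \PSPACE-complete (Theorem~\ref{thm:two}). The spectral
radius is computable in dimension two and not in dimension three
(Theorem~\ref{thm:radius}). For cost register automata we obtain the missing
case of two registers (Theorem~\ref{thm:cra}).

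Our three-state automata have large alphabets. We therefore also show that 116
states suffice over two letters (Theorem~\ref{thm:binary}). For equivalence
our results leave one case open, namely when the larger automaton has exactly
three states.

\begin{table}[t]
\centering
\caption{Decidability in terms of the number $d$ of states or registers.}
\label{tab}
\begin{tabular}{r|c|c}
Problem & $d=2$ & $d=3$\\\hline
positivity & \PSPACE-complete & undecidable\\\hline
containment in $d$ states & \PSPACE-complete & undecidable\\\hline
equivalence & in \PSPACE & undecidable against 4 states\\\hline
spectral radius & computable & sign undecidable\\\hline
positivity, $d$ registers & decidable &
  undecidable~\cite{DR}, now without control\\\hline
\end{tabular}
\end{table}

\subparagraph{Counter machines.}
All our proofs read the differences between $d$ levels as $d-1$ counters. The
main tool, presented in Section~\ref{sec:machines}, is that $d$ states
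simulate a machine with $d-1$ counters and $d!$ control modes
(Theorem~\ref{thm:encoding}). For $d=3$ this gives two counters and six modes,
which is enough for undecidability. For $d=2$ a single counter remains, and
this leads to the algorithms.

\subparagraph{Related works.}
The closest results are those of~\cite{DGM} and~\cite{DR}. Since three
registers already suffice in~\cite{DR}, what is new in our lower bound is the
removal of the finite control. Hidden levels that check a simulation also
appear in the work of Degorre et al.~\cite{DDGRT} on energy games with
imperfect information. Recording errors in a quantity that can drift in only
one direction is a known device for reset nets and lossy counter
machines~\cite{Sch}. Our six-mode machine uses the prime encoding of
Minsky~\cite{Minsky}, in the style of Conway's generalized Collatz
functions~\cite{Conway}. The reduction to two letters and the rank-one restart
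matrix are standard, see~\cite{GK,DGM}.

On the algorithmic side, we use the hill-cutting technique of Valiant and
Paterson~\cite{VP}, and reachability in two-dimensional vector addition
systems with one zero test~\cite{LS}. Factorizations of $2\times2$ max-plus
matrices, of which we need a simple form, are studied in~\cite{EJM}.

\section{Preliminaries}

\subparagraph{Vectors and matrices.}
Let $\N=\{0,1,\dots\}$ and $\Zm=\Z\cup\{-\infty\}$. Products of vectors and
matrices are max-plus products, that is,
$(MM')_{ik}=\max_j(M_{ij}+M'_{jk})$. All other arithmetic is the ordinary one.
The largest entry of $M$ is denoted by $\|M\|$, and
$\|MM'\|\le\|M\|+\|M'\|$. For $x\in\Z^d$ we let $s(x)=x_1+\dots+x_d$. Integers
in the input are written in binary.

\subparagraph{Max-plus automata.}
A \emph{max-plus automaton} $\B$ with $d$ states consists of a finite alphabet
$\Sigma$, an initial row vector $\alpha\in\Zm^d$, a matrix
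$M_a\in\Zm^{d\times d}$ for each $a\in\Sigma$, and a final column vector
$\beta\in\Zm^d$. For $w=a_1\dots a_n$ we let $M_w=M_{a_1}\cdots M_{a_n}$ and
$\B(w)=\alpha M_w\beta$. The finite entries are the \emph{weights} of $\B$,
and $\B(w)$ is the largest weight of a run on $w$, including its initial and
final weights.

\subparagraph{Cost register automata.}
A \emph{cost register automaton} with $d$ registers is a complete
deterministic finite automaton with a vector $x\in\Zm^d$ of registers, whose
initial value is given. Each transition performs a simultaneous update
\[
x_j:=\max(x_1+M_{1j},\dots,x_d+M_{dj},c_j)\qquad(1\le j\le d),
\]
with constants $M_{ij},c_j\in\Zm$ that depend on the transition. Each state
has an output expression of the same form, which gives the value of the words
leading to that state. A max-plus automaton with $d$ states is thus a cost
register automaton with one state and $d$ registers.

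\subparagraph{Comparison problems.}
The \emph{positivity problem} asks whether $\B(w)\ge0$ for all words $w$. The
\emph{containment problem} asks whether $\A(w)\le\B(w)$ for all $w$, and the
\emph{equivalence problem} asks for equality. The alphabet is part of the
input unless stated otherwise. The \emph{spectral radius} of a finite family
$(M_a)_{a\in\Sigma}$, called its joint spectral radius in~\cite{DGM}, is
\[
\rho=\inf_{w\in\Sigma^+}\|M_w\|/|w|.
\]
Negating all weights exchanges max-plus and min-plus automata, and adding a
common constant to all weights does not affect containment. So our results on
containment and equivalence also hold for min-plus automata, and for
non-negative weights.

\begin{example}
Take two states, $\alpha=(0,0)$ and $\beta=(-1,-1)$. The letter $\mathsf{inc}$
adds $(1,-1)$ to the current vector $x$, the letter $\mathsf{dec}$ adds
$(-1,1)$, and the letter $\mathsf{zero}$ replaces both coordinates by their
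maximum. The first two letters preserve $s(x)$, and the third increases it by
$|x_1-x_2|$. Hence a word has value $-1$ if increments and decrements are
balanced at each occurrence of $\mathsf{zero}$ and at the end. All other words
have a non-negative value.
\end{example}

\section{Counter machines}\label{sec:machines}

This section treats three kinds of machines. The first gives our lower bounds,
and the other two give our algorithms. Where only a sketch is given, the full
proof is in the appendix.

\subparagraph{Guarded machines.}
A \emph{guarded machine} with $k$ counters has a finite set of \emph{modes}
and a finite set $R$ of \emph{rules} $(p,G,\delta,p')$. Here $p,p'$ are modes,
$G=[\ell_1,u_1]\times\dots\times[\ell_k,u_k]$ is a product of intervals of
$\N$, where $u_i=\infty$ is allowed, and $\delta\in\Z^k$ satisfies
$G+\delta\subseteq\N^k$. A \emph{configuration} is a pair of a mode and a
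vector $n\in\N^k$. The rule is \emph{enabled} in the configurations $(p,n)$
with $n\in G$, and it leads to $(p',n+\delta)$. A word over $R$ \emph{leads}
from $c_0$ to $c_1$ if its rules are successively enabled from $c_0$ and the
result is $c_1$.

\begin{theorem}\label{thm:encoding}
Fix $d\ge2$. Given a guarded machine with $d-1$ counters and at most $d!$
modes, and configurations $c_0,c_1$, one can construct in polynomial time a
max-plus automaton $\B$ over $R$ with $d$ states such that $\B(w)=-1$ if $w$
leads from $c_0$ to $c_1$, and $\B(w)\ge0$ otherwise. Only the initial vector
depends on $c_0$.
\end{theorem}

\begin{proof}
Identify the modes with distinct permutations of $\{1,\dots,d\}$. For
$n\in\Z^{d-1}$, let $y_i=n_i+\dots+n_{d-1}$, with $y_d=0$, and let
$h(n)_i=d\,y_i-s(y)$. The map $h\colon\Z^{d-1}\to\Z^d$ is additive, and
\[
s(h(n))=0,\qquad h(n)_i-h(n)_{i+1}=d\,n_i .
\]
We encode $(p,n)$ by the vector $x=\enc(p,n)$ with
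$x_{p(i)}=h(n+\mathbf 1)_i$, where $\mathbf 1=(1,\dots,1)$. Then $s(x)=0$ and
$x_{p(i)}-x_{p(i+1)}=d(n_i+1)>0$. So the order of the coordinates determines
$p$ and their differences determine $n$. In particular, $\enc$ is injective.

For a rule $r=(p,G,\delta,p')$, we define the columns of $M_r$ by
\begin{equation}\label{eq:matrix}
(xM_r)_{p'(i)}=h(\delta)_i+\max\bigl(x_{p(i)},\;
x_{p(i+1)}+d(\ell_i+1),\;x_{p(i-1)}-d(u_{i-1}+1)\bigr).
\end{equation}
The second term of the maximum is omitted if $i=d$. The third is omitted if
$i=1$ or $u_{i-1}=\infty$.

Let $x\in\Z^d$. Then $xM_r\in\Z^d$. Bounding each maximum from below by its
first term gives $s(xM_r)\ge s(x)$. Equality holds exactly when every maximum
is attained by its first term, that is, when
\begin{equation}\label{eq:guard}
d(\ell_i+1)\le x_{p(i)}-x_{p(i+1)}\le d(u_i+1)\qquad\text{for all }i<d.
\end{equation}
Now suppose that $x=\enc(q,n)$. Condition~\eqref{eq:guard} forces
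$x_{p(1)}>\dots>x_{p(d)}$, so it holds if and only if $q=p$ and $n\in G$.
Therefore, if $r$ is enabled, then $xM_r=\enc(p',n+\delta)$ by additivity of
$h$. If $r$ is not enabled, then $s(xM_r)>0$, and the sum stays positive under
all further letters.

Let $\alpha=\enc(c_0)$, $b=\enc(c_1)$ and $\beta_j=-b_j-1$. For a word $w$,
put $x=\alpha M_w$. We have shown that $s(x)\ge0=s(b)$, and that $x=b$ if and
only if $w$ leads from $c_0$ to $c_1$. If $x\ne b$, then $x_j>b_j$ for some
$j$. The claim follows, because $\B(w)=\max_j(x_j-b_j)-1$.
\end{proof}

It remains to find undecidable machines with few modes.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item There are a guarded machine with two counters and six modes, and a
configuration $c_1$, such that it is undecidable whether $c_1$ is reachable
from a given configuration.
\item Reachability is undecidable for guarded machines with three counters, 13
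modes and 30 rules.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
For the first item, we store a whole configuration of a Minsky machine in one
counter. One mode divides this counter by a constant. The remainder is small,
so the guards can read it, and it tells which instruction to apply. Five other
modes multiply the quotient back, one for each factor that may be needed. The
second item encodes the Post correspondence problem with five pairs.
\end{proof}

\subparagraph{One-counter automata.}
A \emph{weighted one-counter automaton} has finitely many states and a counter
over $\N$. Each transition has an integer weight. It either adds $-1$, $0$ or
$1$ to the counter, provided the result is non-negative, or tests that the
counter is zero. A run is \emph{accepting} if it goes from the initial to the
final state, with counter zero at both ends. Its weight is the sum of the
weights of its transitions.

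\begin{lemma}\label{lem:short}
Consider a weighted one-counter automaton with $N$ states and weights in
$[-W,W]$, where $W\ge1$. If it has an accepting run of negative weight, then
it has one of length polynomial in $N$ and $W$.
\end{lemma}

\begin{proof}[Proof sketch]
Every long run contains a short factor that can be pumped. In a shortest
negative run, pumping this factor decreases the weight. We place it in a short
accepting run and pump until the weight is negative.
\end{proof}

\subparagraph{Plane machines.}
A \emph{plane machine} has finitely many states and two variables $y_1,y_2$
over $\Z$, both initially zero. A transition adds $-1$, $0$ or $1$ to one
variable, or compares one of $y_1$, $y_2$, $y_1-y_2$ with an integer constant
by $\le$ or $\ge$. The machine is \emph{upward} if every state has a loop that
increments $y_1$ and a loop that increments $y_2$.

\begin{lemma}\label{lem:plane}
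It is decidable whether an upward plane machine can reach a given state.
\end{lemma}

\begin{proof}[Proof sketch]
Near the two axes, the reachable configurations form finitely many rays and
lines. Away from the axes, the machine is a vector addition system with one
zero test. So we can check whether a finite union of rays and lines is an
invariant, and unreachability is semi-decidable.
\end{proof}

\section{Comparison problems}\label{sec:problems}

We now derive the results of Table~\ref{tab}.

\subparagraph{Three states.}
The six orders of three coordinates provide exactly the six modes of
Lemma~\ref{lem:small}.

\begin{theorem}\label{thm:three}
Positivity is undecidable for max-plus automata with three states. This holds
even for a fixed alphabet, fixed matrices and a fixed final vector.
Consequently, containment of a one-state automaton in a three-state automaton
is undecidable, and so is equivalence of a three-state and a four-state
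automaton.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:encoding} with $d=3$ to the machine of
Lemma~\ref{lem:small}(1). The resulting automaton $\B$ is positive if and only
if $c_1$ is not reachable from $c_0$. Positivity says that the constant zero,
which has a one-state automaton, is contained in $\B$. It also says that $\B$
is equivalent to its disjoint union with that automaton.
\end{proof}

\begin{theorem}\label{thm:binary}
Positivity is undecidable for max-plus automata with four states and 30
letters, and for those with 116 states and two letters.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:encoding} with $d=4$, applied to
Lemma~\ref{lem:small}(2). Let $\B$ be the resulting automaton, with letters
$r_0,\dots,r_{29}$. Code $r_i$ by $0^i1$ for $i\le28$, and $r_{29}$ by
$0^{29}$. Every binary word is, in a unique way, the code of a word $w$
followed by $0^i$ with $i\le28$.

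Take 29 layers of four states, numbered $0,\dots,28$. From layer $i$, the
letter $1$ applies $M_{r_i}$ and returns to layer $0$. For $i<28$, the letter
$0$ moves each state to its copy in layer $i+1$, with weight zero. From layer
$28$, it applies $M_{r_{29}}$ and returns to layer $0$. The initial vector is
$\alpha$ in layer $0$ and $-\infty$ elsewhere. The final weights are $\beta_j$
in layer $0$ and $\beta_j+1$ in the other layers. The binary word above has
value $\B(w)$ if $i=0$, and $\B(w)+1\ge0$ otherwise. So the new automaton is
positive if and only if $\B$ is.
\end{proof}

\subparagraph{Two states.}
With two states, the difference of the two coordinates fits in one counter,
and their maximum can be accumulated as a weight. In the next lemma, each
transition reads one letter or none.

\begin{lemma}\label{lem:sim}
Let $\B$ have two states and weights in $[-W,W]$, where $W\ge1$. There is a
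weighted one-counter automaton, with a number of states polynomial in
$|\Sigma|$ and $W$ and with weights of absolute value $O(W)$, that has an
accepting run on every word $w$. If $\B(w)$ is finite, then all these runs
have weight $\B(w)$. Otherwise, they have arbitrarily negative weights. Its
states and transitions can be recognized in space polynomial in the size of
$\B$.
\end{lemma}

\begin{theorem}\label{thm:two}
Containment of an arbitrary max-plus automaton in one with two states is
\PSPACE-complete, and so is positivity for two states. Equivalence of
two-state automata is in \PSPACE.
\end{theorem}

\begin{proof}
Given $\A$ and $\B$, take the product of $\A$ with the automaton of
Lemma~\ref{lem:sim}. It guesses a run of $\A$ on the letters that are read,
and subtracts the weights of this run, including the initial and final ones.
The product has a negative accepting run if and only if $\A(w)>\B(w)$ for some
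$w$. By Lemma~\ref{lem:short}, such a run can be chosen of exponential length.
We guess it step by step, storing only the state, the counter, the weight and
the length. This takes polynomial space, and Savitch's theorem gives the upper
bound. Equivalence consists of two containments.

For the lower bound, we use bounded one-counter automata. Their counter ranges
over $[0,b]$, their transitions have interval guards and integer updates, and
all numbers are in binary. Reachability for them is
\PSPACE-complete~\cite{FJ}. Number the states from $0$, and represent state
$q$ with counter value $n$ by $q(b+1)+n$. The values at which a transition is
enabled form an interval, and the transition adds a constant to them. This is
a guarded machine with one counter and one mode, so
Theorem~\ref{thm:encoding} applies with $d=2$.
\end{proof}

\subparagraph{Spectral radius.}
Both bounds carry over to matrices without a change of dimension.

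\begin{theorem}\label{thm:radius}
The spectral radius of a finite family of $2\times2$ matrices over $\Zm$
belongs to $\mathbb Q\cup\{-\infty\}$ and is computable. For $3\times3$
matrices, it is undecidable whether $\rho\ge0$.
\end{theorem}

\begin{proof}
Let $\B$ be as in Theorem~\ref{thm:three}. Add a letter $\sharp$ whose matrix
has entries $\beta_i+\alpha_j$. If $\B(w)=-1$, then
$\|M_{(\sharp w)^n}\|=\|M_{\sharp w}\|-(n-1)$, so $\rho<0$. Suppose instead
that $\B$ is positive. For $u=w_0\sharp w_1\cdots\sharp w_m$, where the $w_i$
do not contain $\sharp$, we have $\alpha M_u\beta=\sum_i\B(w_i)\ge0$. A word
$v$ with $\|M_v\|\le-1$ would give
$\alpha M_{v^n}\beta\le\|\alpha\|+\|\beta\|-n$, which is negative for large
$n$. Hence $\rho\ge0$.

In dimension two, take $\alpha=\beta=(0,0)$, so that $\B(w)=\|M_w\|$. Whether
this is $-\infty$ for some $w$ depends only on the positions of the finite
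entries, so it is decidable, and in that case $\rho=-\infty$. Otherwise,
consider $P=\{(|w|,\B(w))\mid w\in\Sigma^+\}$. In the automaton of
Lemma~\ref{lem:sim}, the accepting runs that read some letter form a
context-free language. The set $P$ is a linear image of the Parikh image of
this language. By Parikh's theorem~\cite{Parikh}, $P$ is effectively a finite
union of linear sets.

Every base $(\ell,y)$ of these sets has $\ell\ge1$. So does every non-zero
period, because $P$ has finitely many points for each $\ell$ and none with
$\ell\le0$. The infimum of $y/\ell$ over $P$ is therefore the least such ratio
among the bases and the non-zero periods.
\end{proof}

\subparagraph{Two registers.}
Theorem~\ref{thm:three} shows that three registers are undecidable even
without a finite control. Two registers are not covered by
Lemma~\ref{lem:sim}, since the constants $c_j$ make the updates depend on the
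actual values and not only on their difference. Here we use that the registers
may be overestimated when looking for a negative output.

\begin{theorem}\label{thm:cra}
Positivity is decidable for cost register automata with two registers.
\end{theorem}

\begin{proof}[Proof sketch]
Every update factors into operations that change one register at a time, and
swaps. An upward plane machine keeps upper bounds on the registers. It
simulates $x_i:=\max(x_i,e)$ by raising $y_i$ and then testing $y_i\ge e$. We
conclude by Lemma~\ref{lem:plane}.
\end{proof}

\section{Future work}

Equivalence is decidable for two states and undecidable for three states
against four. We do not know its status when the larger automaton has three
states. Our reduction needs the extra state to hold the constant zero.

A second direction concerns small alphabets. Over two letters, the cases from
3 to 115 states remain open, and we do not expect the bound 116 to be optimal.
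Finally, the proof of Theorem~\ref{thm:cra} combines two semi-algorithms and
gives no complexity bound. The problem is \PSPACE-hard by
Theorem~\ref{thm:two}, and it would be interesting to know whether it is in
\PSPACE.

\appendix

\section{Proofs of Section~\ref{sec:machines} (Counter machines)}

\subsection{Proof of Lemma~\ref{lem:small}: Two counters}

\begin{proof}
A Minsky machine has two counters. Each of its instructions either increments
a counter, or tests a counter and decrements it if it is positive, and then
jumps accordingly. There is such a machine whose halting problem, on given
initial counter values, is undecidable~\cite{Minsky}. We may assume that it
empties its counters before halting. Let its locations be $0,\dots,K-1$, and
let $q_H$ be the halting location.

Represent the counter values $i,j$ by $z=2^i3^j$. An instruction multiplies
$z$ by one of $\frac13,\frac12,1,2,3$, and it divides by $2$ or $3$ only when
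this divides $z$. The factor and the next location depend only on the current
location and on $z\bmod6$. So for each $q\ne q_H$ and $t\in\{0,\dots,5\}$,
there are a location $q'$, a number $k\in\{2,3,6,12,18\}$ and a number
$e\in\N$ such that one step maps $(q,6m+t)$ to $(q',km+e)$.

The guarded machine has the mode $\mathsf{div}$ and the five modes
$\mathsf{mul}_k$. Its rules are as follows, where the second line is present
for every pair $(q,t)$ with its associated $q',k,e$.
\[
\begin{array}{l|l|l|l}
\text{mode}&\text{guard}&\text{update}&\text{next mode}\\\hline
\mathsf{div}&n_1\ge6K&(-6K,\,1)&\mathsf{div}\\
\mathsf{div}&n_1=Kt+q&(Ke+q'-Kt-q,\,0)&\mathsf{mul}_k\\
\mathsf{mul}_k&n_2\ge1&(Kk,\,-1)&\mathsf{mul}_k\\
\mathsf{mul}_k&n_2=0&(0,\,0)&\mathsf{div}
\end{array}
\]
At most one rule is enabled in each configuration. For $z=6m+t$ and
$q\ne q_H$, the run from $(\mathsf{div},Kz+q,0)$ passes through
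\[
(\mathsf{div},Kt+q,m),\qquad(\mathsf{mul}_k,Ke+q',m),\qquad
(\mathsf{div},K(km+e)+q',0).
\]
The last of these is the next configuration with mode $\mathsf{div}$ and
$n_2=0$. For $q=q_H$ there is no next such configuration. Hence the
configurations of this form along the run encode exactly the run of the Minsky
machine. It halts if and only if $c_1=(\mathsf{div},K+q_H,0)$ is reached.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}: Three counters}

\begin{proof}
Given five pairs $(u_i,v_i)$ of words, it is undecidable whether
$u_{i_1}\cdots u_{i_m}=v_{i_1}\cdots v_{i_m}$ for some non-empty sequence of
indices~\cite{Neary}. We may assume that the words are over $\{1,2\}$. Let
$[u]$ be the value of $u$ in base three. This map is injective, and
$[u'u]=3^{|u|}[u']+[u]$. We use the following rules, for $i=1,\dots,5$.
\[
\begin{array}{l|l|l|l}
\text{mode}&\text{guard}&\text{update}&\text{next mode}\\\hline
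S&n_1\ge1&(-1,0,1)&S\\
S&n_1=0&([u_i],0,0)&U_i\\
U_i&n_3\ge1&(3^{|u_i|},0,-1)&U_i\\
U_i&n_3=0&(0,0,[v_i])&V_i\\
V_i&n_2\ge1&(0,-1,3^{|v_i|})&V_i\\
V_i&n_2=0&(0,0,0)&T\\
T&n_3\ge1&(0,1,-1)&T\\
T&n_3=0&(0,0,0)&S\\
T&n_3=0&(0,0,0)&E\\
E&n_1,n_2\ge1&(-1,-1,0)&E
\end{array}
\]
There are 13 modes and 30 rules. From $(S,[u],[v],0)$, the machine chooses $i$
and reaches $(T,[uu_i],[vv_i],0)$. It then starts another round or enters $E$.
In $E$, it can empty the counters if and only if $n_1=n_2$. So $(E,0,0,0)$ is
reachable from $(S,0,0,0)$ if and only if the instance has a solution.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}

\begin{proof}
View runs as sequences of transitions. A \emph{pump} of an accepting run is a
factor $uzv$, with $uv$ non-empty, that has two properties. First, deleting
$u$ and $v$ leaves an accepting run. Second, in any accepting run with the
factor $uzv$, this factor can be replaced by $u^kzv^k$ for any $k\ge1$. A
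non-empty factor $u$ between two equal configurations is a pump, with $z$ and
$v$ empty.

Let $L(N)=N(N^2+1)$ and $L=L(N)$. We claim that every accepting run of length
at least $L$ has a pump of length at most $L$. Let $H$ be its largest counter
value. If $H\le N^2$, then it visits at most $L$ distinct configurations, and
one of them repeats within $L$ steps.

If $H>N^2$, fix a position with counter $H$. Consider the maximal factor
around it in which the counter is at least $H-N^2$. This factor starts and
ends with counter $H-N^2\ge1$, contains no zero test, and visits at most $L$
distinct configurations. If its length is at least $L$, then again a
configuration repeats within $L$ steps. Otherwise, for each of the $N^2+1$
values $h\in[H-N^2,H]$, record the states at the last visit of $h$ up to the
fixed position and at the first visit of $h$ from that position on. Two values
$h<h'$ have the same pair of states. Their four visits delimit consecutive
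factors $u,z,v$ with effects $h'-h$, $0$ and $h-h'$, where $u$ and $v$ are
loops on states. The counter is at least $h'$ along $z$, so $u$ and $v$ can be
deleted. Repeating them only shifts counter values upwards, which is allowed
because there are no zero tests. This proves the claim.

Now take a shortest accepting run of negative weight, and suppose that its
length is at least $L$. It has a pump $uzv$ of length at most $L$. By
minimality, $uv$ has negative weight. Form a new automaton from two copies of
the given one, with the initial state in the first copy and the final state in
the second. Join the copies by a chain of fresh states that replays $uzv$.
This automaton has at most $2N+L$ states, and it has an accepting run. By the
claim, its shortest accepting run has length less than $L'=L(2N+L)$.

We obtain an accepting run of the given automaton that contains $uzv$, and has
length less than $L'$ and weight at most $WL'$. Replacing $uzv$ by $u^kzv^k$
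with $k=WL'+2$ gives a negative run of length at most $L'+kL$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:plane}}

We use the following result~\cite{LS}. Reachability is decidable for finite
machines with two counters over $\N$, constant updates, and zero tests on the
first counter only. It extends to semilinear sets of source and target
configurations. Indeed, a linear subset of $\N^2$ can be produced from $(0,0)$
by adding its base and periods, and consumed by subtracting them.

\begin{proof}
Reachability of the target state is semi-decidable, so it suffices to
semi-decide its negation. Let $C$ bound the absolute values of the constants
in the tests. A configuration is \emph{near} if $|y_1|\le C$ or $|y_2|\le C$,
and \emph{far} otherwise. The near configurations are covered by finitely many
\emph{lines}, each obtained by fixing the state and a value in $[-C,C]$ for
one variable. A \emph{ray} is the part of a line where the other variable is
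at least some integer.

Let $I$ be a finite union of lines and rays. Call a configuration \emph{bad}
if it has the target state, or if it is near and outside $I$. We say that $I$
is a \emph{certificate} if it contains the initial configuration, and no path
that starts in $I$ and has only far inner configurations ends in a bad one.
Paths of length zero are included.

If a certificate exists, then the target is unreachable. To see this, cut a
run at its near configurations, and observe by induction that they all belong
to $I$ and that no piece ends in the target state. Conversely, suppose that
the target is unreachable. Since the machine is upward, the reachable part of
each line is empty, a ray, or the whole line. So the set of reachable near
configurations is a certificate.

It remains to decide whether a given $I$ is a certificate. The set $I$, the
bad configurations and the one-step relation are definable in Presburger
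arithmetic. This handles paths without inner configurations. In any other
path, the inner configurations lie in a single quadrant, as each step changes
a variable by at most one. For each quadrant, we must therefore decide whether
a path of far configurations leads from a successor of $I$ to a predecessor of
a bad configuration. These two sets are effectively semilinear.

On the far configurations of a quadrant, the tests on $y_1$ and on $y_2$ have
constant outcomes. If the variables have opposite signs, then so do the tests
on $y_1-y_2$. In this case $|y_1|-C-1$ and $|y_2|-C-1$ are two counters over
$\N$ without tests.

If the signs agree, we use the counters
\[
g=|y_1-y_2|\qquad\text{and}\qquad m=\min(|y_1|,|y_2|)-C-1,
\]
and store in the state which variable has the larger absolute value. Once it
is known whether $g=0$, a step of the plane machine is a constant update of
$(g,m)$. A test on $y_1-y_2$ compares $g$ with a constant, which can be done
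with decrements, increments and zero tests on $g$. The counter $m$ is never
tested, and $m\ge0$ says that the configuration is far. In both cases the
result quoted above applies.
\end{proof}

\section{Proofs of Section~\ref{sec:problems} (Comparison problems)}

\subsection{Proof of Lemma~\ref{lem:sim}}

\begin{proof}
Describe a vector $x\in\Zm^2$ other than $(-\infty,-\infty)$ by its maximum
$m$, an index $\tau$ with $x_\tau=m$, and the gap
$g=m-x_{3-\tau}\in\N\cup\{\infty\}$. After reading $w$, the one-counter
automaton represents $x=\alpha M_w$ as follows. The state stores $\tau$ and
whether $g=\infty$. The counter is $g$ if this is finite, and zero otherwise.
The weight accumulated so far is $m$. The vector $(-\infty,-\infty)$ is
represented by a separate state with counter zero, which is preserved by all
letters. An initial sequence of transitions sets up the representation of
$\alpha$.

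To apply a matrix $M$, the automaton first finds out whether $g=\infty$,
whether $2W<g<\infty$, or which value $g\le2W$ holds. This takes $O(W)$
decrements, increments and zero tests. Let $m',\tau',g'$ describe $xM$. If
$g=\infty$ or $g\le2W$, then $\tau'$, $g'$ and $m'-m$ are determined by
$\tau$, $g$ and $M$, unless $xM=(-\infty,-\infty)$, which is determined as
well. These numbers are $O(W)$ when finite, so the update is immediate.

Suppose that $2W<g<\infty$. If $M_{\tau j}$ is finite, then
$(xM)_j=m+M_{\tau j}$, and we call column $j$ \emph{high}. If $M_{\tau j}$ is
infinite and $M_{3-\tau,j}$ is finite, then $(xM)_j=m-g+M_{3-\tau,j}$, and we
call it \emph{low}. Otherwise $(xM)_j=-\infty$. There are four cases, in each
of which $\tau'$ and the constants depend only on $\tau$ and $M$.
\begin{itemize}
\item One column is high and the other is low. Then $\tau'$ is the high
column, and $m'-m$ and $g'-g$ are constants.
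\item Some column is high and none is low. Then $m'-m$ and $g'$ are constants.
The automaton empties the counter with weight zero, and then applies these
constants.
\item Some column is low and none is high. Then $m'-(m-g)$ and $g'$ are
constants. The automaton empties the counter with weight $-1$ per decrement,
and then applies these constants.
\item Otherwise $xM=(-\infty,-\infty)$. The automaton empties the counter and
enters the separate state.
\end{itemize}

To end a run, the automaton applies the matrix whose first column is $\beta$
and whose second column is $-\infty$. After that it reads no more letters. The
resulting vector is $(\B(w),-\infty)$, and the counter is zero. If $\B(w)$ is
finite, then it equals the accumulated weight, and the automaton accepts.
Otherwise, it passes through a state with a loop of weight $-1$ and accepts.

A state consists of a letter, a bounded amount of information about the
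current case, and a bounded number of integers of absolute value $O(W)$. This
gives the bounds on size and space.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cra}}

\begin{proof}
We first factor every update into swaps of the two registers and operations of
the following forms, where $\{i,j\}=\{1,2\}$ and $c\in\Z$:
\[
x_i:=x_i\pm1,\qquad x_i:=\max(x_i,x_j+c),\qquad x_i:=\max(x_i,c),\qquad
x_i:=-\infty .
\]
The constants $c_1,c_2$ of an update can be applied last, so it suffices to
factor $x:=xM$. If row $i$ of $M$ has no finite entry, we replace it by zeros
and execute $x_i:=-\infty$ beforehand. If column $j$ of the resulting matrix
has no finite entry, we replace it by zeros and execute $x_j:=-\infty$
afterwards. Now every row and column has a finite entry, so one of
$M_{11}+M_{22}$ and $M_{12}+M_{21}$ is finite. Up to a final swap, we may
assume that $M_{11}+M_{22}$ is finite and at least $M_{12}+M_{21}$. We execute
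\[
x_1:=\max(x_1,\,x_2+M_{21}-M_{11}),\qquad
x_2:=\max(x_2,\,x_1+M_{12}-M_{22}),
\]
in this order, skipping an operation whose constant is $-\infty$. Then we add
$M_{11}$ to $x_1$ and $M_{22}$ to $x_2$. The result is $xM$, because the only
additional term, $x_2+M_{21}+M_{12}-M_{11}$ in the second register, is at most
$x_2+M_{22}$.

We treat the initialization as an update applied to $(0,0)$, and the output as
a last update that writes into $x_1$. Positivity fails if and only if the
sequence of operations for some word ends with $x_1\le-1$.

We build an upward plane machine that guesses the word, follows the finite
control, and simulates the operations. It handles swaps by remembering which
variable stands for which register, and we index the variables accordingly.
Additions are performed on $y_i$. The two kinds of maxima become the tests
$y_i-y_j\ge c$ and $y_i\ge c$. The operation $x_i:=-\infty$ becomes a loop
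that decrements $y_i$. After the output update, the test $y_1\le-1$ leads to
the target state. Every state also has the two incrementing loops.

All these steps preserve $y_1\ge x_1$ and $y_2\ge x_2$. So if the target is
reached, then the guessed word has a negative value.

Conversely, take a word with a negative value. In its sequence of operations,
replace each $x_i:=-\infty$ by $x_i:=x_i-\Lambda$, for some $\Lambda\in\N$.
The modified output is the maximum of the true output and of finitely many
terms $c-k\Lambda$ with $k\ge1$, where $c$ and $k$ do not depend on $\Lambda$.
It is therefore negative for large $\Lambda$. The plane machine can follow the
modified computation exactly: it takes each decrementing loop $\Lambda$ times,
and before the test for a maximum it raises $y_i$ just until the test holds.
So it reaches the target. Lemma~\ref{lem:plane} completes the proof.
\end{proof}

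\end{document}
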